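\documentclass[oneside,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bk}{\Bbbk}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
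\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Simple algebras in braided tensor categories of moderate growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coulembier, Stroi\'nski and Zorman showed that the exact algebras in a finite tensor category are the finite products of simple algebras. We extend this to all braided tensor categories of moderate growth, over any field, by an argument that also reproves the finite case. For symmetric categories of moderate growth we show that simple commutative ind-algebras are exact and artinian; over an algebraically closed field of characteristic zero, either property characterises moderate growth. Two semisimple examples show that neither the braiding nor the growth condition can be omitted.
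\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a field $\bk$. A tensor category is an abelian $\bk$-linear rigid monoidal category whose objects have finite length and whose unit has only scalar endomorphisms. An algebra $A$ in such a category is \emph{exact} if the tensor product over $A$ is exact in both variables. These are the algebras whose bimodules again form a rigid category, and one would like to recognise them from their ideals.

For finite tensor categories this is achieved in \cite[Theorem~7.1]{CSZ}, which confirms \cite[Conjecture~B.6]{EO1}: the exact algebras are the finite products of simple algebras. Finiteness enters that proof through the Perron--Frobenius theorem, see the discussion of infinite categories in \cite[\S6.2]{CSZ}. Some hypothesis is needed. Simple algebras are exact in comodule categories of weakly finite Hopf algebras, by Skryabin's \cite[Theorem~3.5]{Sk1}, but it follows from his \cite[Theorem~0.1]{Sk2} that this fails for general Hopf algebras.

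The closest earlier work beyond the finite case is that of Coulembier and Sherman \cite{CS}. They treat symmetric tensor categories over an algebraically closed field that are \emph{well-fibered}, meaning that they admit a symmetric tensor functor to a geometrically reductive and maximally nilpotent category. Conjecturally this includes all symmetric categories of moderate growth. In positive characteristic, \cite[Theorem~A(3)]{CS} extends the theorem of \cite{CSZ} to well-fibered categories. In characteristic zero, the case of supergroups is left open there. We remove the fibre functor and the conditions on the field, and we only require a braiding.

\subsection*{Cramer's rule and central operators}

A tensor category has \emph{moderate growth} if, for each object $X$, the length of $X^{\ot n}$ grows at most exponentially in $n$. Our main result reads as follows.

\begin{theorem*}[Theorem~\ref{thm:main}]
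Let $\cC$ be a tensor category which is finite, or braided and of moderate growth. For an algebra $A$ in $\cC$ the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $A$ is exact.
\item The only nilpotent ideal in $A$ is $0$.
\item $A$ is a finite direct product of simple algebras.
\end{enumerate}
\end{theorem*}

The proof uses no projective objects. Its first ingredient is a form of Cramer's rule. Moderate growth forces linear relations between braids acting on $X^{\ot n}$, and a minimal relation can serve as the vanishing of a minor. If $X$ has trivial double braiding with a simple algebra $R$, this shows that all bimodule quotients of $R\ot X$ are flat.

The second ingredient removes the condition on the double braiding. We let the Drinfeld centre act on $A$ and use this action to attach to every $A$-module $L$ a module $\widetilde L$ that surjects onto $L$. Cramer's rule, applied in the centre, shows that $\widetilde L$ is flat if $A$ is simple. Moreover, $\widetilde L$ embeds in $L\ot Z$ for an object $Z$ \emph{independent of $L$}. Iterating this embedding, a non-zero $\Tor$ would produce an object whose tensor powers grow at least like the Bell numbers. In a finite category one can take $\widetilde L=A\ot L$ for simple $L$, so this last step alone reproves the theorem of \cite{CSZ}.

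Minimal multilinear identities are a standard tool for rings with polynomial identity, see \cite{Ro}. The comparison of $n!$ with exponential growth appears in \cite{De1,CEO1}, and Etingof and Penneys \cite{EP} used it to prove rigidity in braided categories. Our last step replaces the maximality argument of \cite{Sk1} and the Perron--Frobenius argument of \cite{CSZ}.

\subsection*{Motivation and applications}

By the main theorem, the local modules over a simple commutative algebra in a braided tensor category of moderate growth form a rigid category (Corollary~\ref{cor:local}). This is relevant to extensions of vertex operator algebras whose representation categories are not finite, see \cite{SY}.

In the structure theory of symmetric tensor categories one also needs algebras of infinite length. Whether simple commutative ind-algebras are exact is asked in \cite[Question~6.1.4]{CEO2} and \cite[\S3]{CS}.

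\begin{theorem*}[Theorems~\ref{thm:ind} and~\ref{thm:converse}]
In a symmetric tensor category of moderate growth, every simple commutative ind-algebra is exact and artinian, and every commutative artinian ind-algebra without non-zero nilpotent ideals is a finite product of simple ones. If $\bk$ is algebraically closed of characteristic zero, every symmetric tensor category not of moderate growth has a simple commutative ind-algebra that is not exact, and one that is not artinian.
\end{theorem*}

For well-fibered categories the first sentence is \cite[Theorem~A(1),(2)]{CS}, and an example of a non-exact simple commutative ind-algebra is also given in \cite{CS}. As a special case, extension of scalars preserves the class of braided tensor categories of moderate growth (Corollary~\ref{cor:scalars}).

The hypotheses of the main theorem cannot be replaced by the existence of enough projectives, or even by semisimplicity.

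\begin{theorem*}[Theorem~\ref{thm:counter}]
Over any algebraically closed field there are a semisimple symmetric tensor category and a semisimple tensor category of moderate growth, each of which contains a simple algebra that is not exact.
\end{theorem*}

We leave two questions open. For braided categories, our results on ind-algebras require trivial double braiding with all objects, and we do not know if this is necessary. We also do not know if the characterisation of moderate growth holds in positive characteristic.

\subsection*{Structure}
Section~\ref{sec:prelim} fixes conventions. Section~\ref{sec:cramer} proves Cramer's rule and derives from it a flatness theorem and a Nakayama lemma. Section~\ref{sec:vanishing} contains the growth argument, and Section~\ref{sec:central} constructs $\widetilde L$. These are combined in Section~\ref{sec:main}. Section~\ref{sec:ind} treats commutative ind-algebras, and Appendix~\ref{sec:counter} gives the semisimple examples.

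\section{Preliminaries}\label{sec:prelim}

\subsection{Tensor categories}
We follow \cite{EGNO}, except that $\bk$ is arbitrary, and we suppress associators. Let $\cC$ be a tensor category. Its tensor product is exact, $\unit$ is simple, and tensoring with a non-zero object is faithful. The duals of $X$ are $X^*$ and ${}^*X$, with evaluations $X^*\ot X\to\unit$ and $X\ot{}^*X\to\unit$. We abbreviate $X^{\ot n}$ to $X^n$ and write $\ell(X)$ for the length of $X$.

We order $K_0(\cC)$ by comparing the multiplicities of simple objects. Multiplication by the class of an object, on either side, preserves this order. For $V\neq0$ we have $\ell(V\ot X)\ge\ell(X)$.

Finite tensor categories have moderate growth, because $\ell(X\ot V)\le\ell(V)\max_S\ell(X\ot S)$, where $S$ runs over the simple objects. In any tensor category, $\End(X^n)\cong\Hom(\unit,X^n\ot(X^*)^n)$ has dimension at most $\ell((X\oplus X^*)^{2n})$. So if $\cC$ has moderate growth, then for each $X$ there is a constant $C$ with
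\begin{equation}\label{eq:growth}
\dim_\bk\End(X^n)\le C^n\qquad\text{for all }n.
\end{equation}

In a braided category with braiding $c$, objects $V$ and $W$ \emph{centralise} each other if $c_{W,V}c_{V,W}=\id$. An ind-object is \emph{transparent} if it centralises all objects.

The Drinfeld centre $\cZ(\cC)$ consists of pairs $(Z,\gamma)$, with a half-braiding $\gamma_V\colon Z\ot V\to V\ot Z$. It is a braided tensor category. The forgetful functor to $\cC$ is exact, faithful and monoidal, so $\cZ(\cC)$ has moderate growth if $\cC$ does. For braided $\cC$ there are two monoidal functors $\cC\to\cZ(\cC)$, given by
\[
V^+=(V,c_{V,-}),\qquad V^-=(V,c_{-,V}^{-1}).
\]
Any two objects $V^+$ and $W^-$ centralise each other.

\subsection{Algebras and modules}
An \emph{algebra} is an algebra object in $\cC$, and an \emph{ind-algebra} is one in $\Ind\cC$. The multiplication is $\mu$ and the unit is $\eta$. Ideals are two-sided, and an ind-algebra is \emph{simple} if it has exactly two ideals. An ind-algebra $R$ is \emph{artinian} if the modules $R\ot X$ and $X\ot R$ have finite length for all $X\in\cC$. Modules over algebras are taken in $\cC$.

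Free modules are flat, so the functors $\Tor^R_i$ are defined as usual. We call $R$ \emph{exact} if $\Tor_1^R=0$, that is, if all modules are flat. The term used in \cite{CS} is `absolutely flat'. For an algebra, the internal Hom of modules is dual to a relative tensor product \cite[Example~7.9.8]{EGNO}, so exactness is equivalent to exactness of the internal Hom. The definition therefore agrees with that of \cite{CSZ} when $\cC$ is finite. When $\cC$ is semisimple, it says that the categories of modules are semisimple.

For subobjects $U\subset Y\ot R$ and $N\subset R\ot X$, let $U\cdot N\subset Y\ot R\ot X$ be the image of $U\ot N$ under multiplication.

\begin{lemma}\label{lem:tor}
If $U$ is a right submodule and $N$ is a left submodule, then
\[
\Tor_1^R\bigl((Y\ot R)/U,\,(R\ot X)/N\bigr)\cong\bigl((U\ot X)\cap(Y\ot N)\bigr)/(U\cdot N).
\]
\end{lemma}
\begin{proof}
Put $M=(Y\ot R)/U$. The left side is the kernel of $M\ot_RN\to M\ot X$. This is the morphism $(Y\ot N)/(U\cdot N)\to(Y\ot R\ot X)/(U\ot X)$.
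\end{proof}

Every module is a filtered union of modules as in the lemma, with $X,Y\in\cC$. It thus suffices to test flatness on these.

A \emph{nonunital algebra} is an object $I\in\cC$ with an associative multiplication; it may or may not have a unit. It is \emph{simple} if $I\cdot I\ne0$ and its only ideals are $0$ and $I$. In that case $I\cdot I=I$. We write $I_+=\unit\oplus I$ for the algebra obtained by adjoining a unit.

\begin{lemma}\label{lem:nonunital}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $I$ is simple and has no unit, then the ideals of $I_+$ are $0$, $I$ and $I_+$.
\item Let $I$ be a minimal ideal in an algebra $A$ without non-zero nilpotent ideals. Then $I$ is a simple nonunital algebra. If it has a unit, then $A\cong I\times A/I$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Any further ideal $J$ satisfies $J\cap I=0$ and $J+I=I_+$. Then $I$ is a direct factor of $I_+$, and so has a unit.

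(b) By minimality $I\cdot I=I$. If $J$ is a non-zero ideal of $I$, then $AJA=I$, and hence $I=I(AJA)I\subset IJI\subset J$. A unit $e$ of $I$ is a central idempotent of $A$, since left and right multiplication by $e$ both agree with multiplication by $e$ on both sides. This gives the decomposition.
\end{proof}

\section{A braided Cramer's rule}\label{sec:cramer}

In this section $\cE$ is a braided tensor category of moderate growth, $R$ is a non-zero ind-algebra in $\cE$, and $X\in\cE$ centralises $R$.

\subsection{The identity}
For $Y\in\cE$, the braiding $c_{X^m,R}$ followed by $\mu$ defines products
\[
(Y\ot R\ot X^m)\ot(R\ot X^n)\longrightarrow Y\ot R\ot X^{m+n}.
\]
They are associative, and natural for endomorphisms of $X^m$ and $X^n$. We use a dot for the resulting product of subobjects. In particular $R\ot X$ is an $R$-bimodule. We fix a sub-bimodule
\[
N\subset R\ot X,
\]
and set $N_0=R$ and $N_{n+1}=N\cdot N_n\subset R\ot X^{n+1}$.

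The braid group $B_{n+1}$ acts on $X^{n+1}$, and thereby on $Y\ot R\ot X^{n+1}$. We number the strands $0,\dots,n$, and write $\bar\beta(j)$ for the endpoint of the strand of $\beta$ that starts at $j$. For $\beta\in B_n$, the braid $1\ot\beta\in B_{n+1}$ acts by $\beta$ on the strands $1,\dots,n$.

\begin{lemma}\label{lem:slide}
If $\beta\in B_{n+1}$ and $\bar\beta(0)\ne0$, then $\beta\bigl((R\ot X)\cdot N_n\bigr)\subset N\ot X^n$.
\end{lemma}
\begin{proof}
Put $N^{(j)}=(R\ot X^j)\cdot N\cdot(R\ot X^{n-j})$. Since $N$ is a sub-bimodule, this is the image of $X^j\ot N\ot X^{n-j}$ under $c_{X^j,R}\ot\id$. We claim that $\beta(N^{(j)})=N^{(\bar\beta(j))}$ for all $\beta$ and $j$.

It suffices to treat an Artin generator. If the generator does not involve strand $j$, it preserves $N^{(j)}$ by naturality. The other case reduces to $n=1$. There we use
\[
(R\ot c_{X,X})(c_{X,R}\ot X)=c_{X,R\ot X},\qquad(c_{X,R}^{-1}\ot X)(R\ot c_{X,X})=c_{R\ot X,X},
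\]
where the second equality holds because $c_{X,R}^{-1}=c_{R,X}$. By naturality of the braiding, these show that $R\ot c_{X,X}$ maps $N^{(1)}$ onto $N^{(0)}$ and $N^{(0)}$ onto $N^{(1)}$. This proves the claim.

Now take $j=\bar\beta^{-1}(0)$. As $j\ge1$, we have $(R\ot X)\cdot N_n\subset N^{(j)}$, and $\beta(N^{(j)})=N^{(0)}=N\ot X^n$.
\end{proof}

\begin{lemma}\label{lem:minimal}
There are $n\ge0$, $a\in\bk B_{n+1}$ and $a_0\in\bk B_n$ such that
\begin{enumerate}[label=(\alph*)]
\item $a-1\ot a_0$ is a linear combination of braids $\beta$ with $\bar\beta(0)\ne0$;
\item $a(N_{n+1})=0$ and $a_0(N_n)\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $0\le j\le n$ choose $\tau_j\in B_{n+1}$ with $\bar\tau_j(0)=j$. Define $\Sigma_n\subset B_n$ recursively by $\Sigma_0=\{1\}$ and
\[
\Sigma_{n+1}=\{\tau_j(1\ot\beta)\mid 0\le j\le n,\ \beta\in\Sigma_n\}.
\]
Then $\Sigma_n$ consists of $n!$ braids with distinct permutations. Consider their restrictions $N_n\to R\ot X^n$. These are linearly independent for $n=0$, and dependent for large $n$ by \eqref{eq:growth}. Choose $n$ such that they are independent for $n$ and dependent for $n+1$.

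We obtain elements $b_j$ in the span of $\Sigma_n$, with some $b_i\neq0$, such that $\sum_j\tau_j(1\ot b_j)$ annihilates $N_{n+1}$. Put $a=\tau_i^{-1}\sum_j\tau_j(1\ot b_j)$ and $a_0=b_i$. For $j\ne i$ the permutation of $\tau_i^{-1}\tau_j$ moves $0$, which gives (a). Independence for $n$ gives $a_0(N_n)\ne0$.
\end{proof}

Fix such $n$, $a$ and $a_0$. Let $\fa_0\subset R$ be the image of the evaluation $a_0(N_n)\ot{}^*(X^n)\to R$, and let $\fa=R\cdot\fa_0\cdot R$. The ideal $\fa$ is non-zero. It plays the part of the ideal generated by the minors of maximal non-vanishing size.

\begin{proposition}\label{prop:cramer}
Let $U\subset Y\ot R$ and $W\subset U\ot X$ be right submodules. If $a(W\cdot N_n)=0$, then $W\cdot\fa\subset U\cdot N$.
\end{proposition}
\begin{proof}
We have $W\cdot N_n\subset U\cdot(R\ot X)\cdot N_n$, and braids commute with left multiplication by $U$. By Lemma~\ref{lem:slide}, the element $a-1\ot a_0$ therefore maps $W\cdot N_n$ into $(U\cdot N)\ot X^n$. Since $a$ annihilates $W\cdot N_n$, we get
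\[
W\cdot a_0(N_n)=(1\ot a_0)(W\cdot N_n)\subset(U\cdot N)\ot X^n.
\]
Tensoring with ${}^*(X^n)$ and evaluating gives $W\cdot\fa_0\subset U\cdot N$. The claim follows because $W$ and $U\cdot N$ are right submodules.
\end{proof}

\subsection{Flatness and Nakayama's lemma}

\begin{theorem}\label{thm:flat}
If $R$ is simple, then $(R\ot X)/N$ is flat as a left $R$-module.
\end{theorem}
\begin{proof}
Let $U\subset Y\ot R$ be a right submodule, and put $W=(U\ot X)\cap(Y\ot N)$. Then $W\cdot N_n\subset Y\ot N_{n+1}$ is annihilated by $a$. By simplicity $\fa=R$, so Proposition~\ref{prop:cramer} gives $W=U\cdot N$. Now apply Lemma~\ref{lem:tor}.
\end{proof}

\begin{proposition}\label{prop:nakayama}
Let $I\ne R$ be an ideal with $N+I\ot X=R\ot X$. Then the ideal $\fa$ satisfies $\fa+I=R$ and $\fa\ot X\subset N$.
\end{proposition}
\begin{proof}
Each $N_m$ maps onto $(R/I)\ot X^m$. Since $R/I\neq0$, it follows that $a$ acts as zero on $X^{n+1}$. Proposition~\ref{prop:cramer} with $Y=\unit$, $U=R$ and $W=R\ot X$ now gives $\fa\ot X\subset N$.

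The image of $a_0(N_n)$ in $(R/I)\ot X^n$ is $(R/I)\ot a_0(X^n)$. As $a_0(X^n)\ne0$, the evaluation $a_0(X^n)\ot{}^*(X^n)\to\unit$ is an epimorphism. Hence $\fa_0$ maps onto $R/I$.
\end{proof}

\section{A vanishing criterion}\label{sec:vanishing}

Let $\cC$ be a tensor category of moderate growth, not necessarily braided, and let $A$ be an algebra in $\cC$. We consider functors $\Phi$ from left $A$-modules to $\cC$ with the following properties:
\begin{enumerate}[label=(F\arabic*)]
\item $\Phi$ sends short exact sequences to sequences that are exact in the middle.
\item $\Phi(L\ot V)\cong\Phi(L)\ot V$ for all $V\in\cC$.
\item There is $W\in\cC$ with $[\Phi(L)]\le[W\ot L]$ for all $L$.
\end{enumerate}
For a right module $M$, the functor $M\ot_A-$ is an example, with $W=M$. So is $\Tor_1^A(M,-)$, with $W=\ker(M\ot A\to M)$.

\begin{proposition}\label{prop:vanish}
Let $\Phi$ satisfy \textup{(F1)--(F3)}. Suppose there is $Z\in\cC$ such that, for every simple module $L$ with $\Phi(L)\neq0$, the module $L\ot Z$ has a subquotient $L'$ with $\Phi(L')=0$ and $[L']\ge[L]$ in $K_0(\cC)$. Then $\Phi=0$.
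\end{proposition}
\begin{proof}
Suppose not. By (F1) there is a simple module $L_0$ with $\Phi(L_0)\ne0$. The hypothesis is preserved when we add direct summands to $Z$. We may thus assume that $Z=\unit\oplus Y$ and that $W\ot L_0$ is a summand of $Y$.

Let $\mathsf K$ be the monoid of classes of modules in the Grothendieck group of left $A$-modules. It is free on the simple modules. Define additive maps $u,\varphi\colon\mathsf K\to K_0(\cC)$ and $T\colon\mathsf K\to\mathsf K$ by their values on simple modules:
\[
u[L]=[L],\qquad\varphi[L]=[\Phi(L)],\qquad
T[L]=\begin{cases}[L\ot Z]-[L']&\text{if }\Phi(L)\ne0,\\0&\text{otherwise.}\end{cases}
\]
By (F1) we have $[\Phi(M)]\le\varphi[M]$ for every module $M$. We claim that, for all $x\in\mathsf K$,
\[
\varphi(x)[Z]\le\varphi(Tx),\qquad u(Tx)\le u(x)[Y],\qquad\varphi(x)\le[W]u(x).
\]
It suffices to take $x=[L]$ with $L$ simple and $\Phi(L)\neq0$. Choose $M_1\subset M_2\subset L\ot Z$ with $M_2/M_1=L'$. By (F1), (F2) and $\Phi(L')=0$,
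\[
[\Phi(L)][Z]=[\Phi(L\ot Z)]\le[\Phi(M_1)]+[\Phi((L\ot Z)/M_2)]\le\varphi(T[L]).
\]
The second inequality follows from $[L']\ge[L]$, and the third is (F3).

Iterating, we find
\[
[\Phi(L_0)][Z]^n\le\varphi(T^n[L_0])\le[W][L_0][Y]^n\le[Y]^{n+1}.
\]
Put $y_n=\ell(Y^n)$. Taking lengths and expanding $Z^n$ yields
\[
y_{n+1}\ge\sum_{j=0}^n\binom nj y_j\qquad\text{for all }n\ge0.
\]
So if $y_j\ge\varepsilon r^j$ for all $j$, then $y_{n+1}\ge\varepsilon(r+1)^n$ for all $n$. Starting from $y_j\ge1$, we obtain for each positive integer $r$ some $\varepsilon>0$ with $y_n\ge\varepsilon r^n$ for all $n$. This contradicts moderate growth.
\end{proof}

\section{Central operators}\label{sec:central}

In this section $\cC$ is a braided tensor category and $A$ is an algebra in $\cC$. Given $(Z,\gamma)\in\cZ(\cC)$ and a morphism $g\colon Z\to A$ \emph{in $\cC$}, we define the \emph{central operator}
\[
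D_g=\mu\circ(A\ot g)\circ\gamma_A\colon Z\ot A\longrightarrow A.
\]

\begin{definition}
Let $L$ be a left $A$-module with action $\lambda\colon A\ot L\to L$. We denote by $K_L$ the largest subobject $K\subset A\ot L$ such that $\lambda\circ(D_g\ot L)$ vanishes on $Z\ot K$ for every central operator $D_g$. We put $\widetilde L=(A\ot L)/K_L$.
\end{definition}

This subobject exists, being the intersection of the kernels of the mates $A\ot L\to{}^*Z\ot L$. Taking $Z=\unit$ and $g=\eta$ shows that $K_L\subset\ker\lambda$. Hence $\widetilde L$ surjects onto $L$.

\begin{lemma}\label{lem:uniform}
The subobject $K_L$ is a left submodule of $A\ot L$. There is $Z_A\in\cC$, independent of $L$, such that $\widetilde L$ is isomorphic to a submodule of $L\ot Z_A$.
\end{lemma}
\begin{proof}
Let $\widehat D_g\colon Z\to A\ot A^*$ be the mate of $D_g$. Then $\lambda(D_g\ot L)$ is the composite of $\widehat D_g\ot A\ot L$ with a morphism that does not depend on $(Z,\gamma,g)$. So the condition that $D_g$ imposes on $K$ depends only on the image of $\widehat D_g$, and becomes stronger as this image grows. Triples $(Z,\gamma,g)$ admit direct sums, and $A\ot A^*$ has finite length. Hence there is one triple whose image contains all the others. It suffices to define $K_L$ for every $L$.

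For this triple, $\gamma_{A\ot L}$ maps $Z\ot K$ onto $K\ot Z$. Thus $K_L$ is the largest $K$ such that
\[
\lambda(D_g\ot L)\gamma_{A\ot L}^{-1}=\lambda(\mu\ot L)(A\ot g\ot L)(A\ot\gamma_L^{-1})\colon A\ot L\ot Z\longrightarrow L
\]
vanishes on $K\ot Z$. The right side shows that this morphism is left $A$-linear. So $K_L$ is the kernel of its $A$-linear mate $A\ot L\to L\ot Z^*$, and we can take $Z_A=Z^*$.
\end{proof}

\begin{lemma}\label{lem:stable}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $K_L$ is a sub-bimodule of the $A^+$-bimodule $A^+\ot L^-$ in $\cZ(\cC)$.
\item The morphism $\kappa=(A\ot\lambda)(c_{A,A}\ot L)$ maps $A\ot K_L$ into $K_L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Central operators are closed under composition. Indeed, for triples $(Z,\gamma,g)$ and $(Z',\gamma',g')$, naturality of $\gamma$ gives
\[
D_g\circ(Z\ot D_{g'})=D_{g''},\qquad\text{where }g''=\mu(g'\ot g)\gamma_{Z'}\colon Z\ot Z'\to A.
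\]
It follows that
\begin{equation}\label{eq:stable}
(D_{g'}\ot L)(Z'\ot K_L)\subset K_L\qquad\text{for every central operator }D_{g'}.
\end{equation}

For $V\in\cC$, take $Z'=(V^*)^-\ot V^+$ and $g'=\eta\circ\ev_V$. Naturality of the braiding gives
\[
D_{g'}=(\ev_V\ot A)(V^*\ot m),\qquad\text{where }m=c_{A,V}c_{V,A}.
\]
By \eqref{eq:stable} and adjunction, $m\ot L$ preserves $V\ot K_L$. The half-braiding of $A^+\ot L^-$ at $V$ is
\[
(c_{A,V}\ot L)(A\ot c_{V,L}^{-1})=(m\ot L)\circ c_{V,A\ot L}^{-1}.
\]
It therefore maps $K_L\ot V$ into $V\ot K_L$, and onto it because the lengths agree. So $K_L$ is a subobject in $\cZ(\cC)$.

Next take $Z'=A^+$ and $g'=\id_A$, so that $D_{g'}=\mu c_{A,A}$. The right action of $A^+$ on $A^+\ot L^-$ is
\[
(\mu\ot L)(A\ot c_{A,L}^{-1})=(D_{g'}\ot L)\circ c_{A,A\ot L}^{-1}.
\]
By \eqref{eq:stable} it preserves $K_L$. Together with Lemma~\ref{lem:uniform}, this proves (a).

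For (b), observe that $\lambda(D_g\ot L)(Z\ot\kappa)=\lambda(D_h\ot L)$, where $h=\mu(g\ot A)\colon Z\ot A^+\to A$. The right side vanishes on $Z\ot A\ot K_L$.
\end{proof}

\begin{proposition}\label{prop:hull}
Assume that $\cC$ has moderate growth.
\begin{enumerate}[label=(\alph*)]
\item If $A$ is simple, then $\widetilde L$ is flat for every $L$.
\item Let $A=I_+$ for a simple nonunital algebra $I$ that has no unit. If $L$ is simple, then $\widetilde L$ surjects onto the module $(A/I)\ot L$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:stable}(a), the results of Section~\ref{sec:cramer} apply to $\cE=\cZ(\cC)$, $R=A^+$, $X=L^-$ and $N=K_L$.

(a) The algebra $A^+$ is simple, so Theorem~\ref{thm:flat} gives $\Tor_1^{A^+}(M^+,\widetilde L)=0$ for every right $A$-module $M$. The forgetful functor is exact and monoidal, so it sends this object to $\Tor_1^A(M,\widetilde L)$.

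(b) Let $\epsilon\colon A\to A/I=\unit$ be the projection, and put $\overline K=(\epsilon\ot L)(K_L)\subset L$. We have $(\epsilon\ot L)\kappa=\lambda(A\ot\epsilon\ot L)$, so $\overline K$ is a submodule of $L$ by Lemma~\ref{lem:stable}(b).

Suppose that $\overline K=L$. Then $K_L+I\ot L=A\ot L$. Proposition~\ref{prop:nakayama} gives an ideal $\fa\not\subset I$ with $\fa\ot L\subset K_L$. By Lemma~\ref{lem:nonunital}(a) we have $\fa=A$, which contradicts $K_L\subset\ker\lambda$. Hence $\overline K=0$, that is, $K_L\subset I\ot L$.
\end{proof}

\section{Main result}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\cC$ be a tensor category which is finite, or braided and of moderate growth. For an algebra $A$ in $\cC$ the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $A$ is exact.
\item The only nilpotent ideal in $A$ is $0$.
\item $A$ is a finite direct product of simple algebras.
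\end{enumerate}
\end{theorem}

\begin{proof}
We first arrange that Section~\ref{sec:central} has a counterpart for finite $\cC$. In that case an algebra $B$ has only finitely many simple modules $L_1,\dots,L_r$, since each is a quotient of $B\ot S$ for a simple $S\in\cC$. We put $Z_B=\bigoplus_iL_i^*\ot L_i$ and $\widetilde L=B\ot L$. The annihilator of $L$ is the kernel of the left $B$-linear mate $B\to L\ot L^*$ of the action. So if $L$ is simple with zero annihilator, then $\widetilde L$ embeds in $L\ot Z_B$. Both conclusions of Proposition~\ref{prop:hull} are evident for this $\widetilde L$, and it surjects onto $L$. The next two steps now apply in both cases.

\emph{Every simple algebra $B$ is exact.} Let $\Phi=\Tor_1^B(M,-)$ for a right module $M$. Every simple module $L$ has zero annihilator. The submodule $\widetilde L$ of $L\ot Z_B$ is flat and satisfies $[\widetilde L]\ge[L]$. Hence $\Phi=0$ by Proposition~\ref{prop:vanish}.

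\emph{Every simple nonunital algebra $I$ has a unit.} Suppose that $I$ has none, and put $B=I_+$ and $\Phi=I\ot_B-$. Since $I\cdot I=I$, the functor $\Phi$ vanishes on all modules annihilated by $I$. By Lemma~\ref{lem:nonunital}(a), a simple module $L$ with $\Phi(L)\ne0$ thus has zero annihilator. Then $L'=(B/I)\ot L$ is a subquotient of $L\ot Z_B$, with $\Phi(L')=0$ and $[L']=[L]$. Proposition~\ref{prop:vanish} gives $\Phi=0$, although $\Phi(B)=I\neq0$.

The first step shows that (iii) implies (i), as exactness is preserved by finite products. If (i) holds, then every ideal $I$ satisfies $I/(I\cdot I)\cong\Tor_1^A(A/I,A/I)=0$ by Lemma~\ref{lem:tor}, which gives (ii). Finally assume (ii), and let $I$ be a minimal ideal. By Lemma~\ref{lem:nonunital}(b) and the second step, $I$ is a simple algebra and $A\cong I\times A/I$. The factor $A/I$ again satisfies (ii), so (iii) follows by induction on length.
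\end{proof}

The sum of all nilpotent ideals in $A$ is nilpotent, and for finite $\cC$ it is the radical of \cite{CSZ}. Condition (ii) thus expresses the vanishing of the radical.

\begin{corollary}\label{cor:local}
Let $\bk$ be algebraically closed, and let $A$ be a simple commutative algebra in a braided tensor category of moderate growth. Then the $A$-modules form a tensor category, and the local $A$-modules form a braided tensor category.
\end{corollary}
\begin{proof}
By \cite[Theorem~A]{SY}, this holds for the finitely generated modules over any exact artinian commutative ind-algebra $A$ with $\Hom(\unit,A)=\bk$. Here $\Hom(\unit,A)\cong\End_A(A)$ is a finite-dimensional division algebra, and hence equals $\bk$. Exactness follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Commutative ind-algebras}\label{sec:ind}

\subsection{Moderate growth}
In a symmetric category every ind-algebra is transparent.

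\begin{theorem}\label{thm:ind}
Let $R$ be a transparent commutative ind-algebra in a braided tensor category $\cC$ of moderate growth.
\begin{enumerate}[label=(\alph*)]
\item If $R$ is simple, then it is exact and artinian. Its finitely generated modules form a braided tensor category of moderate growth over the field $\Hom(\unit,R)$.
\item If $R$ is artinian and has no non-zero nilpotent ideals, then it is a finite direct product of simple ind-algebras.
\end{enumerate}
\end{theorem}
\begin{proof}
By commutativity, the right action on $R\ot X$ is the left action composed with $c_{R\ot X,R}$. So every left submodule of $R\ot X$ is a sub-bimodule, and Section~\ref{sec:cramer} applies to it for every $X\in\cC$.

(a) Exactness follows from Theorem~\ref{thm:flat}. As $R$ is transparent, its modules form a braided monoidal category under $\ot_R$, and $R\ot-$ is a braided functor. Since $\ot_R$ is exact, kernels and cokernels of morphisms between rigid modules are rigid, see \cite[\S3]{CS}. Since the unit $R$ is simple, a tensor product of non-zero rigid modules is non-zero.

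Let $0=M_0\subsetneq M_1\subsetneq\dots\subsetneq M_n$ be finitely generated submodules of $F=R\ot X$. The modules $F/M_i$ are finitely presented, and so rigid. Hence so are the modules $M_i/M_{i-1}$. Let
\[
\pi\colon F\ot_R\dots\ot_RF\longrightarrow(F/M_0)\ot_R\dots\ot_R(F/M_{n-1})
\]
be the projection, and put $M=M_1\ot_R\dots\ot_RM_n$. Then $\pi(M)$ is the tensor product of the $M_i/M_{i-1}$, which is non-zero. On the other hand, a braid $\beta$ with non-trivial permutation moves some $M_j$ to a position $i>j$, so that $\pi\beta(M)=0$.

It follows that braids with distinct permutations act on $X^n$ by linearly independent endomorphisms. Indeed, multiplying a relation by the inverse of one of its braids would express the identity through braids with non-trivial permutations. Therefore $n!\le\dim\End(X^n)$.

Any strictly increasing chain of submodules yields a chain of the same length of finitely generated ones. So \eqref{eq:growth} shows that $R\ot X$ has finite length. Applied to $X^m$, the same bound shows that the length $n$ of $R\ot X^m$ satisfies $(n/\mathrm e)^n\le n!\le C^{mn}$, whence $n\le\mathrm eC^m$. Thus finitely generated modules are finitely presented, rigid, and of moderate growth.

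(b) We use induction on the length of the module $R$. Let $I\neq R$ be a minimal ideal; if there is none, then $R$ is simple or zero. We have $I\cdot I=I$, and $I$ is a simple module, so $I\cong(R\ot X)/N$ with $N+I\ot X=R\ot X$. Proposition~\ref{prop:nakayama} gives an ideal $\fa$ with $\fa+I=R$ and $\fa\cdot I=0$. The ideal $\fa\cap I$ has square zero and so vanishes. Hence $R\cong R/\fa\times R/I$. The first factor is simple, and induction applies to the second.
\end{proof}

A field extension $K$ of $\bk$ is a transparent simple commutative ind-algebra in every braided tensor category. We thus obtain the following, which settles the problem on extension of scalars discussed in \cite{CS} for this class of categories.

\begin{corollary}\label{cor:scalars}
If $\cC$ is a braided tensor category of moderate growth and $K/\bk$ is any field extension, then the finitely generated $K$-modules in $\Ind\cC$ form a braided tensor category of moderate growth over $K$.
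\end{corollary}

\subsection{The converse in characteristic zero}
The obstruction to exactness below, a nilpotent endomorphism with non-zero trace, goes back to Deligne \cite[\S5.8]{De2}.

\begin{theorem}\label{thm:converse}
Let $\cC$ be a symmetric tensor category over an algebraically closed field of characteristic zero. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\cC$ has moderate growth.
\item Every simple commutative ind-algebra in $\cC$ is exact.
\item Every simple commutative ind-algebra in $\cC$ is artinian.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:ind}, (i) implies (ii) and (iii). Assume that (i) fails. All ind-algebras below are commutative, and by Zorn's lemma each non-zero one has a simple quotient.

We use two results of Deligne. By \cite[Proposition~0.5]{De1}, some $X\in\cC$ is annihilated by no Schur functor. By \cite[Lemme~2.8]{De1}, if $M$ is a rigid $B$-module with $\Sym_B^nM\ne0$ for all $n$, then $B'\ot_BM$ has $B'$ as a direct summand for some non-zero $B$-algebra $B'$.

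Suppose that $B_m\ne0$ and $B_m\ot X\cong B_m^{\oplus m}\oplus M$. If a symmetric power of $M$ vanished, then some Schur functor would annihilate $B_m\ot X$, and hence $X$. So the lemma applies to $M$. Starting from $B_0=\unit$, we obtain non-zero ind-algebras $B_0\to B_1\to\cdots$ with $B_m^{\oplus m}$ a summand of $B_m\ot X$. Their colimit $B$ is non-zero, and $B\ot X$ has $B^{\oplus m}$ as a summand for every $m$. No simple quotient of $B$ is artinian, so (iii) fails.

Let $O$ be the quotient of $\Sym(X^*\ot X)$ that is universal for an endomorphism $u$ of the module $O\ot X$ with $u^2=0$. It is graded, and $t=\tr(u)\in\Hom(\unit,O)$ has degree one. Over
\[
B\ot\bk[\varepsilon_1,\dots,\varepsilon_m]/(\varepsilon_1^2,\dots,\varepsilon_m^2),
\]
the diagonal matrix with entries $\varepsilon_i$, extended by zero, is such an endomorphism. The resulting algebra morphism sends $t^m$ to $m!\,\varepsilon_1\cdots\varepsilon_m\ne0$. So $t$ is not nilpotent. As $O$ is graded, $t-1$ is not invertible, and $O/(t-1)$ has a simple quotient $R$.

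The module $F=R\ot X$ now has an endomorphism $u$ with $u^2=0$ and $\tr(u)=1$. Let $J\subset F$ and $J'\subset F^*$ be the images of $u$ and $u^*$, and consider
\[
R\xrightarrow{\ \coev\ }F\ot_RF^*\xrightarrow{\ u\ot u^*\ }J\ot_RJ'\longrightarrow F\ot_RF^*.
\]
The composite is the mate of $u^2=0$. If $R$ were exact, the last arrow would be a monomorphism, so the first two would compose to zero. But the pairing $F\ot_RF^*\to R$ given by $u$ factors through $J\ot_RJ'$, and its composite with $\coev$ is $\tr(u)=1$. So $R$ is not exact, and (ii) fails.
\end{proof}

\appendix
\section{Simple algebras in semisimple tensor categories}\label{sec:counter}

In this appendix $\bk$ is algebraically closed, of any characteristic. A commutative algebra without non-zero nilpotent ideals that is not a product of simple algebras already appears in \cite{CS}, in a symmetric category of superexponential growth. We show how an algebra of this kind gives rise to a simple algebra that is not exact.

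\subsection{From nonunital algebras to simple algebras}

\begin{proposition}\label{prop:corner}
Let $\cC$ be a semisimple tensor category, and let $I\not\cong\unit$ be a simple object with a non-zero associative multiplication. Then $I_+$ has no non-zero nilpotent ideals but is not a product of simple algebras. Moreover, $\cC$ contains a simple algebra that is not exact.
\end{proposition}
\begin{proof}
Since $\Hom(\unit,I)=0$, the simple nonunital algebra $I$ has no unit. The first claim follows from Lemma~\ref{lem:nonunital}(a).

Put $R=I_+$, and let $P\to I$ be a projective cover of right $R$-modules. Then $P$ is a summand of $I\ot R$. The submodule $P\cdot I$ maps onto $I\cdot I=I$, so $P\cdot I=P$. The internal endomorphism algebra of $R\oplus P$ has the components
\[
R,\qquad P=\uHom(R,P),\qquad Q=\uHom(P,R),\qquad A=\uHom(P,P).
\]
Its multiplication restricts to $P\ot Q\to A$ and $Q\ot P\to R$. As $P$ is a summand of a free module, $P\cdot Q=A$. We have $Q\cdot P=Q\cdot P\cdot I\subset I$, and $Q\cdot P\neq0$ because $P=P\cdot Q\cdot P$. Thus $Q\cdot P=I$.

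Let $J$ be a non-zero ideal of $A$. Then $J=P\cdot(Q\cdot J\cdot P)\cdot Q$, so $Q\cdot J\cdot P$ is a non-zero subobject of $I$ and equals $I$. Hence $J=P\cdot I\cdot Q=A$, and $A$ is simple.

Consider the left $A$-linear mate $j\colon P\to A\ot Q^*$ of $P\ot Q\to A$. Its kernel $P_0$ satisfies $P_0\cdot Q=0$, and so $P_0\cdot I=0$. The mate $R\to I\ot I^*$ of $R\ot I\to I$ is a monomorphism, since its kernel is an ideal not containing $I$. Therefore no non-zero subobject of a free right $R$-module is annihilated by $I$, and $P_0=0$.

If $A$ were exact, its modules would form a semisimple category, and $j$ would have a retraction $A\ot Q^*\to P$. This retraction is induced by a morphism $r\colon Q^*\to P$ in $\cC$. By associativity, its composite with $j$ is right multiplication by
\[
\unit\xrightarrow{\ \coev\ }Q\ot Q^*\xrightarrow{\ Q\ot r\ }Q\ot P\longrightarrow I.
\]
This morphism is zero, whereas $\id_P\ne0$. So $A$ is not exact.
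\end{proof}

\subsection{The Delannoy category}
We recall the following from \cite{HSS}. The Delannoy category $\cD$ is a semisimple symmetric tensor category with self-dual objects $\mathsf C(\bR^n)=\mathsf C(\bR)^{\ot n}$. The morphisms $\mathsf C(\bR^m)\to\mathsf C(\bR^n)$ are the $\bk$-valued functions on $\bR^n\times\bR^m$ invariant under order-preserving bijections of $\bR$. They are composed as integral kernels, for the measure that gives points volume $1$ and open intervals volume $-1$. An equivariant map $f$ between powers of $\bR$ gives a push-forward $f_*$ and a pull-back $f^*$.

Let $e(x,y)$ be the indicator function of $x\le y$. A closed bounded interval has volume $1$, and a closed half-line has volume $0$. So $e$, its transpose, and the constant function $-1$ are orthogonal idempotents in the three-dimensional algebra $\End(\mathsf C(\bR))$. Their images $I$, $I^*$ and $\unit$ are therefore pairwise non-isomorphic simple objects. Moreover $\dim I=\int e(x,x)\,dx=-1$.

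Let $\delta\colon\bR\to\bR^2$ be the diagonal. Comparing kernels gives
\[
\delta^*\circ(e\ot e)=e\circ{\min}_*,\qquad{\max}^*\circ e=(e\ot e)\circ\delta_*.
\]
Hence $\delta^*$ and $\max^*$ restrict to $\mu\colon I\ot I\to I$ and $\Delta\colon I\to I\ot I$. The epimorphism $e\colon\mathsf C(\bR)\to I$ intertwines $\min_*$ with $\mu$, and $\delta_*$ with $\Delta$. It follows that $\mu$ is associative and commutative, that $\Delta$ is coassociative and cocommutative, and that $\mu\Delta=\id_I$. It also follows that
\begin{equation}\label{eq:skein}
(I\ot\mu)(\Delta\ot I)+(\mu\ot I)(I\ot\Delta)=\id+\Delta\mu.
\end{equation}
Indeed, for $m=\min(s,t)$ the formal sums $(s,m)+(m,t)$ and $(s,t)+(m,m)$ agree.

Let $\cP\subset\cD$ be the subcategory whose objects are the tensor words in $I$ and $I^*$, and whose morphisms are spanned by the \emph{planar} oriented trivalent graphs with vertices $\mu$ and $\Delta$. Planar Delannoy categories, and their moderate growth, are studied in \cite{PD}. We include a direct argument for the version that we need.

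\begin{lemma}\label{lem:forest}
The morphism spaces of $\cP$ are spanned by forests. In particular, their dimensions are bounded exponentially in the number of boundary points.
\end{lemma}
\begin{proof}
An edge between two distinct vertices has four adjacent legs. Call it \emph{reversible} if at each of its ends one leg is incoming and one is outgoing. Reversing such an edge gives another admissible graph. A \emph{flip} of an edge is an admissible graph in which the four legs are paired in the other planar way.

Modulo flips of the edge and graphs with fewer vertices, a graph with a non-reversible edge is zero, and reversing a reversible edge changes the sign. If three legs point the same way, this follows from (co)associativity and (co)commutativity. Otherwise there are two incoming and two outgoing legs. The pairing that separates incoming from outgoing legs carries the single graph $\Delta\mu$. Each of the other two pairings carries two graphs, which differ by reversal. By \eqref{eq:skein} and its composite with the symmetry, their sum is $\Delta\mu$ plus two arcs with that pairing. Comparing the two planar pairings proves the assertion.

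We now use induction on the number of vertices, and then on the least number of sides of an inner face. Closed components are scalars and can be removed. If a simple closed curve crosses the graph exactly once, then the graph is zero, because $\Hom(\unit,I)=\Hom(\unit,I^*)=0$. In the remaining case, a graph that is not a forest has a smallest inner face, bounded by a cycle of at least two edges. Flipping one of these edges shortens the face. So induction applies if one of them is not reversible. If all are reversible, then reversing one makes the next non-reversible, and induction applies again.

Finally, the number of planar oriented trivalent forests with $n$ boundary points is at most exponential in $n$, by the usual Catalan bounds.
\end{proof}

\begin{theorem}\label{thm:counter}
There are a semisimple symmetric tensor category and a semisimple tensor category of moderate growth, each of which contains
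\begin{enumerate}[label=(\alph*)]
\item a simple algebra that is not exact;
\item an algebra without non-zero nilpotent ideals that is not a product of simple algebras.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{prop:corner} applies to $I\in\cD$, which gives the first example.

The additive and idempotent completion of $\cP$ is a spherical category with finite-dimensional morphism spaces. Its nilpotent endomorphisms have trace zero, since this is so in $\cD$. By \cite[Theorem~2.6]{EO2}, the quotient of such a category by the negligible morphisms is a semisimple tensor category $\overline\cP$, whose simple objects are the indecomposable objects of non-zero dimension. Thus $I$ is simple in $\overline\cP$. It is not isomorphic to $\unit$, and $\mu\ne0$ because $\mu\Delta=\id_I$. So Proposition~\ref{prop:corner} applies to $\overline\cP$.

Every object $V$ of $\overline\cP$ is a summand of a direct sum of tensor words. By Lemma~\ref{lem:forest}, $\ell(V^n)\le\dim\End(V^n)$ grows at most exponentially.
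\end{proof}

\end{document}
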